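\documentclass[aps,prb,onecolumn,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\V}{\mathbb{V}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\PD}{\mathcal{P}^{\mathrm{D}}}
\newcommand{\QD}{\mathcal{Q}^{\mathrm{D}}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\bc}{{\bm{c}}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Eq}[1]{Eq.~\eqref{#1}}

\begin{document}

\title{Projector formalism for multi-particle variations of matrix product states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The variations of a matrix product state (MPS) on $n$ contiguous sites span a
space whose orthogonal projector is known in closed form. States with several
distant excitations lie outside this space, and their natural spanning sets are
overcomplete. Here, we construct the orthogonal projector onto all variations on
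$k$ arbitrarily placed windows of $n$ sites, for every $k$, every $n$ and every
open-boundary MPS. This yields an exact particle-number decomposition of the
Hilbert space, with explicit orthonormal bases. It contains the $n$-site
projectors ($k=1$) and those for tangent spaces of all orders ($n=1$); we extend
both cases to tree tensor networks. As an application, we consider
frustration-free chains with local gap $\gamma$. We prove that $k$ windows
capture the entire spectrum up to any energy $E<(k+1)\gamma$, multi-particle
continua included, with an error exponentially small in $n$ and independent of
the chain length. The threshold $(k+1)\gamma$ is optimal for this class.
\end{abstract}

\maketitle

\section{Introduction}

Many algorithms for matrix product states (MPS) \cite{White,Schollwoeck} work in
a linear space attached to a reference state $\ket{\Psi}$. The best known is the
tangent space, spanned by variations of a single tensor. Its orthogonal projector
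has a closed form, which is the basis of efficient methods for time evolution
\cite{Lubich,HaegemanTDVP} and excitation spectra \cite{PostMPS,VanDamme}.
Variations on longer blocks of sites lead to an orthogonal decomposition of the
full Hilbert space $\V$ \cite{Hubig}. Gleis, Li and von Delft \cite{GLvD} made
this decomposition explicit. They obtained the projector $\Pc^{n\mathrm{s}}$ onto
all variations on $n$ contiguous sites, and its irreducible part
$\Pc^{n\perp}=\Pc^{n\mathrm{s}}-\Pc^{(n-1)\mathrm{s}}$.

These spaces describe \emph{one} disturbed region. Two particles a distance $r$
apart generally require $n>r$, at a cost growing as $d^n$ for local dimension
$d$. Independent particles were accordingly identified in Ref.~\cite{GLvD} as a
problem for the $n$-site Ansatz. Recent work meets related limits. The
tangent-space Krylov method can miss multi-particle continua when the ground
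state is an exact or nearly exact MPS, and enlarged isometries have been proposed
to mitigate this \cite{TaSK}. The directions missing from the tangent space have
been counted by symmetry sector in Ref.~\cite{Schmidt}.

It is natural to vary several distant tensors at once, and this idea has a long
history. The double tangent space appears in Refs.~\cite{PostMPS,Wouters}, as a
step toward a Fock space or a configuration-interaction expansion above an MPS;
Ref.~\cite{PostMPS} points out the overcounting involved. Two-particle scattering
states have been computed from a generalized eigenvalue problem with a nontrivial
norm matrix \cite{Scattering}. Bosonic descriptions have been developed in a
long-range limit of parent Hamiltonians \cite{Descamps}, and as an expansion
whose overlaps need corrections when particles come close \cite{Leontica}. To our
knowledge, exact orthogonal projectors for an arbitrary number of particles have
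not been given.

To state our results, let $\V^{k,n}$ be the span of all variations of
$\ket{\Psi}$ on at most $k$ windows, each comprising at most $n$ contiguous
sites. For a chain of $L$ sites,
\begin{equation}
\operatorname{span}\{\ket{\Psi}\}=\V^{0,n}\subset\V^{1,n}\subset\V^{2,n}
\subset\dots\subset\V^{L,n}=\V .
\end{equation}
Reference~\cite{GLvD} treats the level $k=1$. We construct the projectors
$\Pc^{k,n}$ onto all levels, together with orthonormal bases, for any
open-boundary MPS. The differences $\Pc^{k,n}_\perp=\Pc^{k,n}-\Pc^{k-1,n}$ are
the spectral projectors of a particle number operator $N$.

The projectors also let us prove that the Ansatz converges. A theorem of Haegeman
\emph{et al.}\ \cite{Elementary} justifies the one-window Ansatz for isolated
branches of translation-invariant systems, given a nonzero spectral weight.
Scattering states can be built from such branches \cite{Bachmann}. Neither result
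shows that these states exhaust the low-energy spectrum. For frustration-free
chains with local gap $\gamma$, we derive the operator inequality
$H\ge[\gamma-O(n^{-2})]N$. From it we deduce that \emph{all} states up to an
energy $E<(k+1)\gamma$ lie exponentially close to $\V^{k,n}$. This needs no
translation invariance, isolation or spectral weight. On the other hand,
Ref.~\cite{Elementary} does not need frustration freeness, so neither theorem
contains the other.

Section~\ref{sec:basics} introduces kept and discarded spaces for arbitrary
intervals. Section~\ref{sec:construction} constructs the projectors, first for
chains and then for trees. They are applied to the energy variance in
Sec.~\ref{sec:variance} and to excitations in Sec.~\ref{sec:excitations}.
Section~\ref{sec:outlook} discusses limitations and open questions.

\section{MPS basics}
\label{sec:basics}

\subsection{Kept spaces of intervals}

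We consider a normalized MPS with open boundaries,
\begin{equation}
\ket{\Psi}=\sum_{\bm\sigma}M_1^{\sigma_1}M_2^{\sigma_2}\cdots M_L^{\sigma_L}
\ket{\sigma_1\dots\sigma_L},\qquad \sigma_\ell=1,\dots,d .
\end{equation}
The matrices $M^\sigma_\ell$ have size $D_{\ell-1}\times D_\ell$, with
$D_0=D_L=1$ and $D_\ell\le D$. We take each $D_\ell$ equal to the Schmidt rank of
its bond, which can always be arranged.

The \emph{kept space} of an interval $I=[a,b]$ is obtained by leaving both of its
virtual legs open:
\begin{equation}
\label{eq:G}
\G_{ab}=\operatorname{span}_{\alpha,\beta}\Bigl\{\sum_{\sigma_a\dots\sigma_b}
[M_a^{\sigma_a}\cdots M_b^{\sigma_b}]_{\alpha\beta}
\ket{\sigma_a\dots\sigma_b}\Bigr\},\qquad
g_{ab}=\dim\G_{ab}\le D_{a-1}D_b .
\end{equation}
These spaces are familiar from the theory of parent Hamiltonians \cite{FNW}.
$\G_{ab}$ is the support of the reduced density matrix of $I$, and hence gauge
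invariant. We write $K_I=K_{ab}$ for its orthogonal projector, extended by the
identity outside $I$. For an empty interval, $b<a$, we set $K_{ab}=\openone$ and
$g_{ab}=1$.

The matrix product for $I$ contains that of any subinterval as a factor.
Therefore
\begin{equation}
\label{eq:nest}
K_I\le K_{I'}\qquad\text{for } I'\subset I .
\end{equation}
For projectors, $P\le P'$ means $PP'=P'P=P$. Thus two kept projectors commute if
their intervals are nested or disjoint. Equation~\eqref{eq:nest} is the only
property of the MPS used in our projector identities. In particular, they remain
valid for open outer legs, $D_0,D_L>1$, with $\G_{1L}$ replacing
$\operatorname{span}\{\ket{\Psi}\}$.

\subsection{Discarded spaces of intervals}

When an interval starting at $a$ is extended to include site $c\ge a$, the states
\emph{discarded} in this step have the projector
\begin{equation}
\Kb_{ac}=K_{a,c-1}-K_{ac}.
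\end{equation}
Equation~\eqref{eq:nest} and a telescoping sum give
\begin{subequations}
\begin{gather}
\label{eq:Dortho}
\Kb_{ac}\Kb_{ac'}=\delta_{cc'}\Kb_{ac},\qquad
\Kb_{ac}\le K_{a,c-1},\qquad
\Kb_{ac}K_{ab}=0\quad(b\ge c),\\
\label{eq:complete}
\openone=K_{aL}+\sum_{c=a}^{L}\Kb_{ac}.
\end{gather}
\end{subequations}
For $a=1$, \Eq{eq:complete} is the decomposition behind the Anders--Schiller
basis \cite{Anders} and the martingale method for spectral gaps
\cite{Nachtergaele}. We will need it for every $a$.

The left and right discarded projectors of Ref.~\cite{GLvD} are
$\PD_\ell=\Kb_{1\ell}$ and $\QD_\ell=K_{\ell+1,L}-K_{\ell L}$. In this notation,
the main result of that work reads
\begin{equation}
\label{eq:GLvD}
\Pc^{0\perp}=K_{1L},\qquad
\Pc^{1\perp}=\sum_{\ell=1}^L\PD_\ell K_{\ell+1,L},\qquad
\Pc^{m\perp}=\sum_{\ell=1}^{L-m+1}\PD_\ell\QD_{\ell+m-1}\quad(m\ge2).
\end{equation}

\subsection{Variations on arbitrary sets of sites}

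Let $S$ be any set of sites. Replace the tensors on $S$ by arbitrary tensors of
the same shape. The span of the resulting states has the projector
\begin{equation}
\label{eq:PS}
P_S=\prod_I K_I ,
\end{equation}
where $I$ runs over the connected components of the complement of $S$. Indeed,
every such state lies in $\im P_S$. Conversely, replacement tensors with one
nonzero entry each produce all products of basis states on $S$ with spanning
vectors of the $\G_I$. By \Eq{eq:nest},
\begin{equation}
\label{eq:PSprops}
P_S\le K_I\quad\text{for every interval $I$ disjoint from $S$},\qquad
P_S\le P_{S'}\quad\text{for } S\subset S' .
\end{equation}

An \emph{$n$-window} is an interval of at most $n$ sites. For $k\ge0$ and
$n\ge1$ we define
\begin{equation}
\label{eq:Vkn}
\V^{k,n}=\operatorname{span}\bigl\{\im P_S \;\big|\;
S\text{ can be covered by at most $k$ $n$-windows}\bigr\},
\end{equation}
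with orthogonal projector $\Pc^{k,n}$, and $\Pc^{-1,n}=0$. Since an MPS is linear
in each tensor, $\V^{k,1}$ is spanned by its derivatives of order at most $k$. It
is the $k$th-order tangent space, or osculating space, of the MPS manifold.

The $P_S$ do not commute in general. For
$\ket{\Psi}\propto\ket{100}+\ket{010}+\ket{001}$, consider the states containing
a single 1. There, the kernels of $P_{\{3\}}$ and $P_{\{1\}}$ are spanned by
$\ket{100}-\ket{010}$ and $\ket{010}-\ket{001}$, which are neither parallel nor
orthogonal. Hence $\Pc^{k,n}$ cannot be found by diagonalizing all $P_S$
simultaneously.

\section{Construction of $\Pc^{k,n}$ and $\Pc^{k,n}_\perp$}
\label{sec:construction}

Our construction can be read as a sequence of projective measurements. Starting
at site 1, we extend an interval until the state first leaves its kept space. We
place a window there, and start a \emph{new} interval behind the window. This
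imitates the classical greedy algorithm for piercing intervals or subtrees with
few points, whose optimality is certified by a family of equally many disjoint
members \cite{Gavril}. We will see that such a certificate also works for the
noncommuting projectors $P_S$.

\subsection{Sector projectors, $\Pi_\bc$}

Fix $n$. A \emph{configuration} is a possibly empty list of sites
$\bc=(c_1,\dots,c_k)$ with $c_{i+1}\ge c_i+n$. We write $|\bc|=k$ and define
\begin{equation}
\label{eq:Pi}
\Pi_\bc=\Kb_{a_1c_1}\Kb_{a_2c_2}\cdots\Kb_{a_kc_k}\,K_{a_{k+1}L},
\qquad a_1=1,\quad a_{i+1}=c_i+n .
\end{equation}
The factors act on disjoint intervals, so $\Pi_\bc$ is an orthogonal projector.
It acts trivially on the $n-1$ sites following each $c_i$, which we call
\emph{free}.

These projectors are orthogonal and complete:
\begin{equation}
\label{eq:PiComplete}
\Pi_\bc\Pi_{\bc'}=\delta_{\bc\bc'}\Pi_\bc,\qquad \sum_\bc\Pi_\bc=\openone .
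\end{equation}
For orthogonality, let $i$ be the first position at which $\bc$ and $\bc'$ differ,
or at which one of them has ended. They share the same $a_i$, so their $i$th
factors are different terms of \Eq{eq:complete} with $a=a_i$. These annihilate
each other by \Eq{eq:Dortho}. For completeness, start from \Eq{eq:complete} with
$a=1$. Multiply each term ending in a discarded projector at a site $c$ by
\Eq{eq:complete} with $a=c+n$, and repeat. This process terminates and generates
each $\Pi_\bc$ once.

\subsection{Global projectors}

Two properties connect the sectors with the spaces $\V^{k,n}$. First, let
$S(\bc)$ be the union of the windows $[c_i,c_i+n-1]\cap[1,L]$. The components of
its complement are the nonempty intervals among $[a_i,c_i-1]$ and $[a_{k+1},L]$.
Since $\Kb_{a_ic_i}\le K_{a_i,c_i-1}$,
\begin{equation}
\label{eq:cover}
\Pi_\bc\le P_{S(\bc)} .
\end{equation}
Thus $|\bc|$ windows suffice to produce every state of the sector.

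Second, the $|\bc|$ intervals $[a_i,c_i]$ have mutual distance at least $n$, so
an $n$-window meets at most one of them. A set $S$ covered by fewer than $|\bc|$
windows therefore misses one of them, say the $i$th. Then $P_S\le K_{a_ic_i}$ by
\Eq{eq:PSprops}, whereas $\Kb_{a_ic_i}K_{a_ic_i}=0$. Hence
\begin{equation}
\label{eq:pack}
\Pi_\bc P_S=0\qquad\text{if $S$ can be covered by fewer than $|\bc|$ windows}.
\end{equation}

By \Eq{eq:cover}, every sector with $|\bc|\le k$ lies in $\V^{k,n}$. By
\Eq{eq:pack}, every other sector is orthogonal to $\V^{k,n}$. Because the sectors
are complete, we conclude that
\begin{equation}
\label{eq:main}
\boxed{\;\Pc^{k,n}=\sum_{|\bc|\le k}\Pi_\bc,\qquad
\Pc^{k,n}_\perp=\sum_{|\bc|=k}
\Kb_{1c_1}\Kb_{c_1+n,c_2}\cdots\Kb_{c_{k-1}+n,c_k}\,K_{c_k+n,L}\;}
\end{equation}
with $\Pc^{0,n}_\perp=K_{1L}$. This is our first main result. It holds for all
$k$ and $n$, without injectivity, translation invariance or any limit of large
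separations.

For $k=1$, \Eq{eq:main} gives $K_{1L}+\sum_\ell\PD_\ell K_{\ell+n,L}$, which is
the projector $\Pc^{n\mathrm{s}}$ of Ref.~\cite{GLvD}. For $k=n=1$ it is the
tangent space projector \cite{Lubich,HaegemanTDVP}. For a product state and
$n=1$, it sorts states by their number of excited sites.

\subsection{Number operator and refinement of $\Pc^{m\perp}$}

We define the particle number at resolution $n$ by
\begin{equation}
\label{eq:N}
N=\sum_\bc|\bc|\,\Pi_\bc=\sum_{k\ge0}\bigl(\openone-\Pc^{k,n}\bigr).
\end{equation}
The individual sectors depend on the direction of the sweep, but the second form
shows that $N$ does not. The whole construction applies equally to a subchain
$[a,b]$, using only the $K_I$ with $I\subset[a,b]$. We denote the resulting number
operator by $N_{ab}$, with $N_{ab}=0$ for $b<a$. Splitting off the first factor
of \Eq{eq:Pi}, for either sweep direction, gives two recursions for the
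polynomial $z^{N_{ab}}$:
\begin{subequations}
\begin{align}
\label{eq:recL}
z^{N_{ab}}&=K_{ab}+z\sum_{c=a}^b\Kb_{ac}\,z^{N_{c+n,b}}\\
\label{eq:recR}
&=K_{ab}+z\sum_{c=a}^b z^{N_{a,c-n}}\,(K_{c+1,b}-K_{cb}).
\end{align}
\end{subequations}

A longer subchain contains at least as many particles as a shorter one:
\begin{equation}
\label{eq:mono}
N_{aL}\ge N_{a'L}\qquad(a\le a').
\end{equation}
To see this, let $S\subset[a,L]$ be covered by $k$ windows. Then so is
$S'=S\cap[a',L]$. By \Eq{eq:PSprops}, the projector $P_S$ of the longer subchain
is bounded by the projector $P_{S'}$ of the shorter one. The same ordering follows
for their $\Pc^{k,n}$, and \Eq{eq:N} gives \Eq{eq:mono}.

Inserting \Eq{eq:recR} into \Eq{eq:recL} yields
\begin{equation}
\label{eq:refine}
z^N=K_{1L}+z\sum_\ell\PD_\ell K_{\ell+n,L}
+z^2\sum_{\ell'\ge\ell+n}\PD_\ell\,z^{N_{\ell+n,\ell'-n}}\,\QD_{\ell'} .
\end{equation}
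At $n=1$ and $z=1$, this is the decomposition of the identity into the projectors
\eqref{eq:GLvD}. For general $z$, it resolves the unit operators between the two
discarded projectors by particle number. Thus $N$ commutes with every
$\Pc^{m\perp}$, and $\V$ is graded simultaneously by the extent $m$ of a variation
and by the number of particles in it. The coefficient of $z^2$ at $n=1$ gives the
irreducible part of the double tangent space:
\begin{equation}
\label{eq:double}
\Pc^{2,1}_\perp=\sum_{\ell<\ell'}\PD_\ell\,K_{\ell+1,\ell'-1}\,\QD_{\ell'} .
\end{equation}
The two-particle states of Ref.~\cite{Scattering} are the closest precursor of
this special case.

\subsection{Bases, dimensions and operator representation}
\label{sec:bases}

By \Eq{eq:nest}, $\G_{ab}\subset\G_{a,b-1}\otimes\mathbb{C}^d$. Orthonormal bases
of successive kept spaces are therefore related by isometries $A^{(a)}_b$ of size
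$d\,g_{a,b-1}\times g_{ab}$. We denote their orthogonal complements by
$\overline{A}{}^{(a)}_b$.

The isometries follow from one sweep for each $a$. Suppose the spanning vectors
\eqref{eq:G} of $\G_{a,b-1}$ have been expanded in its orthonormal basis.
Contracting the coefficients with $M_b$ gives a matrix of size at most
$dD^2\times D^2$. Its singular value decomposition supplies $A^{(a)}_b$ and the
next set of coefficients. All $A^{(a)}_b$ together cost $O(L^2dD^6)$ arithmetic
operations, and they serve for all $k$ and $n$.

An orthonormal basis of $\im\Pi_\bc$ consists of tensor products with three kinds
of factors. Each interval $[a_i,c_i]$ carries a column of
$A^{(a_i)}_{a_i}\cdots A^{(a_i)}_{c_i-1}\overline{A}{}^{(a_i)}_{c_i}$, each free
site a local basis state, and the last interval a basis state of
$\G_{a_{k+1}L}$. Every such vector is an MPS of bond dimension at most $D^2$.
Counting them gives
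\begin{equation}
\label{eq:dim}
\operatorname{rank}\Pc^{k,n}_\perp=\sum_{|\bc|=k}g_{a_{k+1}L}
\prod_{i=1}^k\bigl(d\,g_{a_i,c_i-1}-g_{a_ic_i}\bigr)\,d^{\min(n-1,L-c_i)} .
\end{equation}
For $n=1$, this determines the dimensions of all osculating spaces from the ranks
$g_{ab}$. A simpler bound follows from \Eq{eq:Vkn}. There are at most $L^k$
placements of $k$ maximal windows, and each window cuts at most two bonds, so
\begin{equation}
\label{eq:dimbound}
\dim\V^{k,n}\le D_0D_L\,(LD^2d^n)^k .
\end{equation}

The sum over configurations need not be carried out term by term.
Equation~\eqref{eq:recL} represents $z^N$ as a matrix product operator (MPO). Its
bond index holds either the start $a$ of the current interval with a pair of kept
indices, or the number $0,\dots,n-1$ of free sites remaining. At site $\ell$, an
interval is continued by $A^{(a)}_\ell$ and its complex conjugate, or terminated
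by $z(\openone-A^{(a)}_\ell A^{(a)\dagger}_\ell)$. Termination sets the counter to
$n-1$, each free site lowers it by one, and a new interval starts when it is zero.
A pair of indices left open at the end of the chain is contracted. The bond
dimension is at most $LD^4+n$. Hence, for any MPS $\ket{\Phi}$, all weights
$\|\Pc^{k,n}_\perp\Phi\|^2$ can be computed in polynomial time, with no factor
$L^k$ or $d^n$. They are the coefficients of $\langle\Phi|z^N|\Phi\rangle$, a
polynomial of degree at most $L$.

\subsection{Tree tensor networks}

An extension to networks without loops was anticipated in Ref.~\cite{GLvD}, and
one- and two-site versions are in use \cite{Bauernfeind,Larsson,Lindoy}. We now
give it for any number of arbitrarily placed vertices, and for connected clusters
of any size. For a connected set $I$ of vertices, define $K_I$ from the subnetwork
on $I$ with all outgoing virtual legs open. Equations~\eqref{eq:nest},
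\eqref{eq:PS} and \eqref{eq:PSprops} then hold with connected sets in place of
intervals.

\emph{Arbitrary vertices.} Choose a root and let $C$ be a set of vertices. For
each vertex $x$, let $I_x$ consist of $x$ and those descendants that can be
reached from $x$ without stepping onto a vertex of $C$. If $y$ is a descendant of
$x$, then $I_y\subset I_x$ when $y\in I_x$, and $I_y\cap I_x=\emptyset$ otherwise.
Any two of these sets are thus nested or disjoint, so
\begin{equation}
\Pi_C=\prod_{x\in C}(\openone-K_{I_x})\prod_{x\notin C}K_{I_x}
\end{equation}
is a product of commuting projectors. The factor for $x$ depends only on which of
$x$ and its descendants belong to $C$. Summing over the membership of the root,
then of its children, and so on, removes one factor at a time and gives
$\sum_C\Pi_C=\openone$. Projectors that sum to the identity are mutually
orthogonal.

Each component of the complement of $C$ equals $I_x$ for its top vertex
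$x\notin C$, so $\Pi_C\le P_C$. The sets $I_x$ with $x\in C$ are pairwise
disjoint. A set $S$ with $|S|<|C|$ misses one of them, so $\Pi_CP_S=0$. As before,
the projector onto all variations of at most $k$ tensors is
\begin{equation}
\label{eq:tree}
\Pc^{k,1}=\sum_{|C|\le k}\Pi_C .
\end{equation}

\emph{Connected clusters.} Let $\Pc^{m\mathrm{s}}$ project onto the span of all
$\im P_S$ with $S$ connected and $|S|\le m$. For $m=1$ it is given by
\Eq{eq:tree}. For connected $S$ with $|S|\ge2$ and a leaf $x$ of $S$, let $B_x$ be
the union of $x$ and the components of the complement of $S$ attached to $x$. The
$B_x$ are disjoint, and $K_{B_x}P_S=P_SK_{B_x}=P_{S\setminus\{x\}}$. Hence
\begin{equation}
P_S^\perp=P_S\prod_{x\text{ leaf of }S}(\openone-K_{B_x})
\end{equation}
projects onto the part of $\im P_S$ orthogonal to all
$\im P_{S\setminus\{x\}}$. A connected set $S'$ that meets every $B_x$ contains
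all leaves of $S$, and therefore $S$ itself. Thus $P_S^\perp P_{S'}=0$ for every
connected $S'\not\supset S$. The $P_S^\perp$ with $|S|=m$ are consequently
orthogonal to each other and to $\Pc^{(m-1)\mathrm{s}}$. Together with the latter
they span the image of $\Pc^{m\mathrm{s}}$, so
\begin{equation}
\Pc^{m\perp}=\sum_{S\text{ connected},\,|S|=m}P_S^\perp\qquad(m\ge2).
\end{equation}
On a chain each $S$ has two leaves, and \Eq{eq:GLvD} is recovered. From here on we
return to chains.

\section{Energy variance}
\label{sec:variance}

An operator $O_X$ supported on a set $X$ commutes with $P_{S\cup X}$, and
$P_S\le P_{S\cup X}$. Hence
\begin{equation}
\label{eq:grow}
O_X\,\im P_S\subset\im P_{S\cup X}.
\end{equation}
Suppose each term of $H$ acts on at most $q$ sites, at arbitrary distances. Then
$H\V^{k,n}\subset\V^{k+q,n}$. If $\ket{\Phi}\in\V^{k,n}$ is a normalized
eigenvector of $\Pc^{k,n}H\Pc^{k,n}$ with eigenvalue $E$, its residual is
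orthogonal to $\V^{k,n}$. Its variance therefore consists of just $q$ nonnegative
terms:
\begin{equation}
\|(H-E)\Phi\|^2=\sum_{j=k+1}^{k+q}\|\Pc^{j,n}_\perp H\Phi\|^2 .
\end{equation}
For $\ket{\Psi}$ itself and two-body interactions, \Eq{eq:double} gives
\begin{equation}
\|(H-E)\Psi\|^2=\sum_\ell\|\PD_\ell K_{\ell+1,L}H\Psi\|^2
+\sum_{\ell<\ell'}\|\PD_\ell K_{\ell+1,\ell'-1}\QD_{\ell'}H\Psi\|^2 .
\end{equation}
The expansion in contiguous blocks terminates at second order for nearest-neighbor
couplings \cite{Hubig}. The expansion in particle number does so for two-body
couplings of any range, including the Haldane--Shastry model studied in
Ref.~\cite{GLvD}. Moreover, the $m$-site contribution of that work is unchanged
when its $d^{m-2}$ interior states are restricted to a kept space of dimension at
most $D^2$.

\section{Multi-particle excitations}
\label{sec:excitations}

To approximate states with up to $k$ particles, we diagonalize $H$ within
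$\V^{k,n}$. In the basis of Sec.~\ref{sec:bases}, this is an ordinary Hermitian
eigenvalue problem, without null vectors or a norm matrix. Each matrix element is
a contraction of the MPO for $H$ between two MPSs. The scheme is defined for any
$H$. We now prove that it converges for a class of Hamiltonians with exact MPS
ground states.

\subsection{Frustration-free chains}

Let $H=\sum_{j=1}^Lu_j+\sum_{j=1}^{L-1}h_j$, where $u_j$ acts on site $j$ and
$h_j$ on sites $j,j+1$. Let $H_{ab}$ be the sum of the terms supported in
$[a,b]$. We assume that, for constants $J,\gamma>0$,
\begin{subequations}
\label{eq:assume}
\begin{gather}
\label{eq:FF}
u_j\ge0,\qquad 0\le h_j\le J,\qquad u_jK_{jj}=0,\qquad h_jK_{j,j+1}=0,\\
\label{eq:gap}
H_{ab}\ge\gamma\,(\openone-K_{ab})\qquad\text{for all }1\le a\le b\le L .
\end{gather}
\end{subequations}
In words, the kept space of every interval is its ground space, with a gap of at
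least $\gamma$ above it. This holds, with $\gamma$ independent of $L$, for the
open AKLT chain \cite{AKLT}. It also holds for every translation-invariant
injective MPS, after grouping sufficiently many sites into one, with
$u_j=\openone-K_{jj}$ and $h_j=\openone-K_{j,j+1}$ \cite{FNW,Nachtergaele}. In
these examples the outer legs are left open.

By Eqs.~\eqref{eq:nest} and \eqref{eq:FF}, a term supported inside $I$ annihilates
$K_I$ from both sides. A term supported outside $I$ commutes with $K_I$ trivially.
Hence
\begin{equation}
\label{eq:comm}
[u_j,K_I]=0\ \text{ always},\qquad
[h_j,K_I]=0\ \text{ unless $I$ contains exactly one of $j,j+1$}.
\end{equation}

\subsection{Energy cost of a particle}

Although $N$ is not conserved, each particle costs an energy of almost $\gamma$:
\begin{equation}
\label{eq:HN}
H\ge\gamma_nN,\qquad
\gamma_n=\gamma-J\Bigl(1-\cos\frac{\pi}{n+1}\Bigr)
\ge\gamma-\frac{\pi^2J}{2(n+1)^2},
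\end{equation}
for every $n$ with $\gamma_n\ge0$. To show this, we apply the IMS localization
technique \cite{Cycon} to the position of the first particle. We prove
$H_{aL}\ge\gamma_nN_{aL}$ by descending induction on $a$. For $a>L$, both sides
vanish.

Fix $a\le L$, and abbreviate $\Kb_c=\Kb_{ac}$ for $c\in[a,L]$. Since
$H_{aL}K_{aL}=0$, \Eq{eq:complete} gives
$H_{aL}=\sum_{cc'}\Kb_cH_{aL}\Kb_{c'}$. By \Eq{eq:comm}, a term $h_j$ of $H_{aL}$
commutes with $\Kb_c$ unless $c\in\{j,j+1\}$, a fact also used in
Ref.~\cite{Nachtergaele}. The off-diagonal part of $H_{aL}$ is therefore
\begin{equation}
X=\sum_{c=a}^{L-1}\bigl(\Kb_ch_c\Kb_{c+1}+\Kb_{c+1}h_c\Kb_c\bigr).
\end{equation}
Between orthogonal projectors, $h_c$ may be replaced by $h_c-J/2$, whose norm is
at most $J/2$. Each summand is thus bounded below by
$-\frac J2(\Kb_c+\Kb_{c+1})$, and
\begin{equation}
\label{eq:X}
X\ge-J\sum_c\Kb_c .
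\end{equation}

Let $\theta=\pi/(n+1)$. Define $f(m)=\sqrt{2/(n+1)}\,\sin(m\theta)$ for
$1\le m\le n$, and $f(m)=0$ otherwise. Then $\sum_mf(m)^2=1$. Also,
$\sum_mf(m)f(m+1)=\cos\theta$, because $f(m-1)+f(m+1)=2\cos\theta\,f(m)$ for
$1\le m\le n$. For $y\in[a+1,L+n]$, set $F_y=\sum_cf(y-c)\Kb_c$. Comparing
diagonal and off-diagonal blocks gives
\begin{equation}
\label{eq:IMS}
H_{aL}=\sum_yF_yH_{aL}F_y+(1-\cos\theta)X .
\end{equation}

In the term labeled $y$, we cut the chain just before site $y$. By positivity,
$H_{aL}\ge H_{ab}+H_{yL}$ with $b=\min(y-1,L)$. Only $c\in[y-n,b]$ contribute to
$F_y$, so $K_{ab}F_y=0$. Equation~\eqref{eq:gap} and the induction hypothesis then
yield
\begin{align}
F_yH_{aL}F_y&\ge F_y(\gamma+\gamma_nN_{yL})F_y
=\sum_cf(y-c)^2\,\Kb_c\,(\gamma+\gamma_nN_{yL})\nonumber\\
&\ge\sum_cf(y-c)^2\,\Kb_c\,(\gamma+\gamma_nN_{c+n,L}).
\end{align}
The equality holds because $\Kb_c$ and $N_{yL}$ act on disjoint sites. The last
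step uses \Eq{eq:mono} with $c<y\le c+n$. Summing over $y$ and using
Eqs.~\eqref{eq:X} and \eqref{eq:IMS}, we find
\begin{equation}
H_{aL}\ge\gamma_n\sum_c\Kb_c\,(\openone+N_{c+n,L})=\gamma_nN_{aL}.
\end{equation}
The final equality is the derivative of \Eq{eq:recL} at $z=1$. This completes the
induction and proves \Eq{eq:HN}.

\subsection{Coupling between sectors}

We next bound how strongly $H$ couples $\V^{k,n}$ to its complement. Let $S$ be a
union of at most $k$ windows. A term of $H$ whose support misses $S$ annihilates
$P_S$, by Eqs.~\eqref{eq:PSprops} and \eqref{eq:FF}. Any other term enlarges $S$
in \Eq{eq:grow} by at most one site, adjacent to a window. That site can be covered
by lengthening the window or by adding a new one. Therefore
\begin{equation}
\label{eq:tridiag}
H\,\V^{k,n}\subset\V^{k,n+1}\cap\V^{k+1,n}.
\end{equation}
Being Hermitian, $H$ is block tridiagonal with respect to both hierarchies. In
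particular, $(\openone-\Pc^{k,n})H\Pc^{k,n}=\Pc^{k+1,n}_\perp H\Pc^{k,n}_\perp$.

By \Eq{eq:comm}, every $u_j$ commutes with $\Pi_\bc$. So does $h_j$, unless $j$
belongs to $\partial\bc=\bigcup_i\{c_i-1,\,c_i,\,c_i+n-1\}$. For $\bc\ne\bc'$, it
follows that $\Pi_{\bc'}h_j\Pi_\bc=0$ unless
$j\in\partial\bc\cap\partial\bc'$. The projectors
$\Gamma_j=\sum_{\bc:\,j\in\partial\bc}\Pi_\bc$ commute with $N$ and satisfy
$\sum_j\Gamma_j\le3N$. For unit vectors $\chi\in\im\Pc^{k+1,n}_\perp$ and
$\phi\in\im\Pc^{k,n}_\perp$, the Cauchy--Schwarz inequality gives
\begin{equation}
|\langle\chi|H|\phi\rangle|
=\Bigl|\sum_j\langle\Gamma_j\chi|\,h_j-\tfrac J2\,|\Gamma_j\phi\rangle\Bigr|
\le\frac J2\sum_j\|\Gamma_j\chi\|\,\|\Gamma_j\phi\|
\le\frac J2\sqrt{3(k+1)}\sqrt{3k}.
\end{equation}
We thus obtain a bound independent of both $n$ and $L$:
\begin{equation}
\label{eq:tk}
\bigl\|(\openone-\Pc^{k,n})H\Pc^{k,n}\bigr\|\le t_k,\qquad
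t_k=\tfrac32J\sqrt{k(k+1)} .
\end{equation}

\subsection{Convergence in the window size}

Let $\Theta_E$ be the spectral projector of $H$ onto energies in $[0,E]$. Fix
$k\ge1$ with $E<(k+1)\gamma$. Choose $n_0$ so large that the number $\delta$ below
is positive, and define $\mu>0$ by
\begin{equation}
\label{eq:mu}
\delta=(k+1)\gamma_{n_0}-E,\qquad \cosh\mu=1+\frac{\delta}{4t_k}.
\end{equation}
None of these quantities depends on $L$. We will use exponential weights in the
window size, following the method of Combes and Thomas \cite{Combes}.

Let $R=\openone-\Pc^{k,n_0}$. On its image, the number operator at resolution
$n_0$ is at least $k+1$, so \Eq{eq:HN} gives
\begin{equation}
\label{eq:RHR}
RHR\ge(E+\delta)R .
\end{equation}
The shells $T_m=\Pc^{k,m}-\Pc^{k,m-1}$ with $m>n_0$ are mutually orthogonal. They
sum to $R$, since $\Pc^{k,m}=\openone$ for $m\ge L$. By \Eq{eq:tridiag}, the
off-diagonal part of $RHR$ in these shells is $U+U^\dagger$, with
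$U=\sum_{m>n_0}T_{m+1}HT_m$. The terms of $U$ have orthogonal domains and
orthogonal images, so $\|U\|\le t_k$ by \Eq{eq:tk}.

On $\im R$, define $W=\sum_{m>n_0}e^{\mu(m-n_0-1)}T_m$ and
$\widetilde H=WRHRW^{-1}$. Then
\begin{equation}
\tfrac12(\widetilde H+\widetilde H^\dagger)
=RHR+(\cosh\mu-1)(U+U^\dagger)\ge E+\delta/2 ,
\end{equation}
which implies $\|e^{-s\widetilde H}\|\le e^{-s(E+\delta/2)}$ for $s\ge0$.

Now let $Y=WR\Theta_E$ and $H_E=H\Theta_E$. Inserting $\openone=R+\Pc^{k,n_0}$ to
the right of $H$ in $YH_E=WRH\Theta_E$ gives
\begin{equation}
YH_E-\widetilde HY=Z,\qquad Z=RH\Pc^{k,n_0}\Theta_E,\qquad\|Z\|\le t_k .
\end{equation}
No factor $W$ appears in $Z$, because $RH\Pc^{k,n_0}$ maps into $\im T_{n_0+1}$,
where $W$ is the identity. The operator $e^{-s\widetilde H}Ye^{sH_E}$ tends to
zero as $s\to\infty$, since $\|e^{sH_E}\|\le e^{sE}$. Its derivative is
$e^{-s\widetilde H}Ze^{sH_E}$, with norm at most $t_ke^{-s\delta/2}$. Integration
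over $s$ gives $\|Y\|\le2t_k/\delta$. Finally, for $n\ge n_0$, the weight $W$ is
at least $e^{\mu(n-n_0)}$ on the image of $\openone-\Pc^{k,n}$. We arrive at our
second main result: under the assumptions \eqref{eq:assume},
\begin{equation}
\label{eq:convn}
\boxed{\;\bigl\|(\openone-\Pc^{k,n})\,\Theta_E\bigr\|\le\epsilon_n
=\frac{2t_k}{\delta}\,e^{-\mu(n-n_0)}
\qquad\text{for } E<(k+1)\gamma,\quad n\ge n_0 .\;}
\end{equation}
This is an operator norm bound. It covers every superposition of eigenstates up to
energy $E$, however densely their levels are spaced.

The energies converge at twice this rate. Let $E_i$ and $E^{k,n}_i$ be the
eigenvalues of $H$ and of its projection to $\V^{k,n}$, in increasing order and
with multiplicity. Suppose $E_i\le E$, $n>n_0$ and $\epsilon_n<1$. Take a unit
vector $\psi$ in the span of the lowest $i$ eigenvectors of $H$, and split it as
$\psi=\phi+\chi$ with $\phi=\Pc^{k,n}\psi$. We have
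$\langle\psi|H-E_i|\psi\rangle\le0$, while
$\langle\chi|H-E_i|\chi\rangle\ge0$ by \Eq{eq:RHR}. Using
Eqs.~\eqref{eq:tridiag}, \eqref{eq:tk} and \eqref{eq:convn},
\begin{equation}
\langle\phi|H-E_i|\phi\rangle\le2|\langle\chi|H|\phi\rangle|
=2|\langle\chi|HT_n|\psi\rangle|\le2t_k\epsilon_n\epsilon_{n-1}.
\end{equation}
Since $\|\phi\|^2\ge1-\epsilon_n^2>0$, the vectors $\phi$ span an $i$-dimensional
subspace of $\V^{k,n}$. The min-max principle gives
\begin{equation}
\label{eq:energies}
0\le E^{k,n}_i-E_i\le\frac{2t_k\,\epsilon_n\epsilon_{n-1}}{1-\epsilon_n^2}.
\end{equation}
Thus no level is missed. By \Eq{eq:dimbound}, all energies up to $E$ are obtained
to accuracy $\eta$ from a matrix of dimension $L^k\,\mathrm{poly}(1/\eta)$, where
the polynomial depends on $k$, $E$, $\gamma$, $J$, $d$ and $D$.

For $k=1$, these bounds guarantee convergence of the $n$-site Ansatz of
Ref.~\cite{GLvD} for all energies below $2\gamma$. Each additional window extends
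the guaranteed range by $\gamma$.

The threshold cannot be improved under the assumptions \eqref{eq:assume}. Take
$\ket{\Psi}=\ket{0\dots0}$, $u_j=\gamma(\openone-\ket{0}\langle0|_j)$ and $h_j=0$.
For $L>kn$, there is an eigenstate with $k+1$ excited sites at mutual distances of
at least $n$. Its energy is exactly $(k+1)\gamma$, and it is orthogonal to
$\V^{k,n}$. In this example, a single window captures all states of energy
$2\gamma$ only if it covers the whole chain.

\subsection{Convergence in the particle number}

Alternatively, one may fix any $n$ with $\gamma_n>0$ and increase $k$. Let
$U'=\sum_k\Pc^{k+1,n}_\perp H\Pc^{k,n}_\perp$, and write
$\phi_k=\Pc^{k,n}_\perp\phi$ for an arbitrary vector $\phi$. By \Eq{eq:tk},
\begin{equation}
|\langle\phi|U'+U'^\dagger|\phi\rangle|
\le\sum_k2t_k\|\phi_k\|\,\|\phi_{k+1}\|
\le\frac{3J}{2}\sum_k\bigl(k\|\phi_k\|^2+(k+1)\|\phi_{k+1}\|^2\bigr)
=3J\langle\phi|N|\phi\rangle .
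\end{equation}
Define $\nu>0$ by $\cosh\nu=1+\gamma_n/(6J)$. The Hermitian part of
$e^{sN}He^{-sN}$ is $H+(\cosh s-1)(U'+U'^\dagger)$. By \Eq{eq:HN}, it is at least
$\gamma_nN/2$ for $0\le s\le\nu$.

As in proofs of hypercontractivity \cite{Gross}, we now let the weight grow along
the imaginary-time evolution. The vector $\phi(s)=e^{sN}e^{-2sH/\gamma_n}\phi$
obeys
\begin{equation}
\frac{d}{ds}\|\phi(s)\|^2=2\operatorname{Re}\,
\langle\phi(s)|N-\tfrac{2}{\gamma_n}e^{sN}He^{-sN}|\phi(s)\rangle\le0
\qquad(0\le s\le\nu).
\end{equation}
Hence $\|e^{\nu N}e^{-2\nu H/\gamma_n}\|\le1$, and so
$\|e^{\nu N}\Theta_E\|\le e^{2\nu E/\gamma_n}$. For all $k\ge0$ and $E\ge0$, it
follows that
\begin{equation}
\label{eq:convk}
\bigl\|(\openone-\Pc^{k,n})\,\Theta_E\bigr\|\le e^{-\nu(k+1-2E/\gamma_n)} .
\end{equation}
Because $\V^{k,n}\subset\V^{kn,1}$, the same bound holds for the tangent space of
order $kn$. For these models, the configuration-interaction hierarchy proposed in
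Ref.~\cite{Wouters} therefore converges exponentially in its order at any fixed
energy, uniformly in $L$.

\section{Summary and outlook}
\label{sec:outlook}

Kept and discarded spaces can be attached to every interval of an MPS. Restarting
their construction behind each window yields the exact projectors
\eqref{eq:main} for any number of separate variations. They refine the $n$-site
decomposition by a particle number, come with orthonormal bases, and have
counterparts on trees. For frustration-free chains with a local gap, they describe
the whole low-energy spectrum, with the size-independent error bounds
\eqref{eq:convn}, \eqref{eq:energies} and \eqref{eq:convk}.

The projector formulas hold for any open-boundary MPS, but the convergence bounds
rely on the assumptions \eqref{eq:assume}. We have not proved them for frustrated
or gapless systems, or for approximate ground states. Nor have we tested the method
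numerically. The $D^6$ cost of the isometries favors small bond dimensions, which
is also the regime where the ordinary tangent space is most restrictive
\cite{TaSK}. For large $D$, one would want to truncate the spaces $\G_{ab}$. The
projector identities survive any truncation that preserves \Eq{eq:nest}, with
$\V^{k,n}$ then defined by the truncated $K_I$. Finding accurate truncations of
this kind is a natural next step.

\end{document}
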